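\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Resonant Nonlinear Optic Coefficients of Interacting Chains in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a correction vector algorithm, with a proven error bound, for the dynamic polarizabilities of any fixed order of an interacting chain. It applies on resonance as well as below the absorption edge. We show that the entanglement of every correction vector is controlled by the low-temperature partition function. For gapped chains with activated thermodynamics the cost is then polynomial in the length, the inverse error and the inverse linewidth, whereas the guarantees available from time evolution are exponential in the inverse linewidth. We prove the thermodynamic condition for dimerized Hubbard and $U$-$V$ chains at weak coupling and at strong dimerization. A gap alone is not enough: the linear polarizability of a gapped chain with a product ground state can encode an arbitrary quantum computation.
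\end{abstract}
\maketitle

Dynamic polarizabilities of correlated electrons are defined by sums over excited states \cite{orr}, whose number grows exponentially with the number of sites $N$. Soos and Ramasesha replaced these sums by linear equations for correction vectors \cite{soos}. Pati, Ramasesha, Shuai and Br\'edas \cite{pati} solved the equations in a symmetrized density matrix renormalization group (DMRG) basis \cite{white}. They obtained $\alpha(\omega)$ and $\gamma(\omega,\omega,\omega)$ at one low frequency for Hubbard and $U$-$V$ chains of up to 20 sites. Targeted and variational correction vectors \cite{kw,jeck}, Chebyshev expansions \cite{cheb} and real-time methods \cite{ono} now reach resonant frequencies and far longer chains. Their accuracy is judged by numerical convergence.

Rigorous results cover less. Gapped ground states can be found in polynomial time \cite{lvv,alvv}, and so can Gibbs states down to temperatures of order $1/\ln N$ \cite{kgp}. For the low-lying eigenstates that a sum over states requires, the algorithm of Ref.~\cite{alvv} takes time $N^{O(\log N)}$, assuming that there are polynomially many of them. Certified time evolution has a cost exponential in the elapsed time \cite{osb,kaa,sie}, and hence in the inverse of the linewidth $\eta$ to be resolved. We know of no earlier guarantee for resonant response that is polynomial in both $N$ and $1/\eta$, even in linear order. We give one here for every fixed order.

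Consider an open chain whose sites each consist of a fixed number of qubits. Let $H$ be a sum of one-site terms of norm at most $J$ and nearest-neighbour terms
\begin{equation}
h_c=\sum_a A_a\otimes B_a,\qquad \sum_a\|A_a\|\,\|B_a\|\le J,
\label{bond}
\end{equation}
which may depend on the bond $c$. Hubbard and $U$-$V$ chains take this form after a Jordan-Wigner transformation. Let $|G\rangle$ be the nondegenerate ground state, $E_0$ its energy, and $K=H-E_0$, so that $0\le K\le4NJ$. The correction vectors and the associated amplitude are
\begin{equation}
\phi_0=|G\rangle,\qquad (K-z_k)\phi_k=\mu_k\phi_{k-1},\qquad
F(z_1,\dots,z_n)=\langle G|\mu_0|\phi_n\rangle .
\label{cv}
\end{equation}
Each $\mu_k$ is a sum of one-site operators whose norms add up to at most $\Lambda$, with $\Lambda\ge1$. For a component of the dipole moment, $\Lambda=O(N^2)$. We require only $|z_k|\le w$ and $|{\rm Im}\,z_k|\ge\eta$, so the real parts may lie on resonances or inside a continuum.

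The polarizability is $\alpha(\omega)=F(\omega+i\eta)+F(-\omega-i\eta)$. The coefficient of order $n$ is a sum of $(n+1)!$ amplitudes, 24 in the case of $\gamma$, in which the $z_k$ are signed partial sums of the damped frequencies \cite{orr,soos}. It therefore suffices to compute $F$. Write
\begin{equation}
Z(\beta)={\rm Tr}\,e^{-\beta K}.
\end{equation}
Our main result is the following.

\medskip\noindent
{\bf Theorem.} {\it Fix the site dimension, $J$, $w$ and $n$. Suppose that we are given a lower bound $\Delta>0$ on the gap, and numbers $\beta>0$ and $\Xi$ such that}
\begin{equation}
e^{\beta J}Z(\beta)\le\Xi .
\label{xi}
\end{equation}
{\it Then $F$ can be computed to absolute error $\varepsilon\le1$ in a number of operations polynomial in $N$, $\Lambda$, $\Xi$, $1/\Delta$, $1/\eta$ and $1/\varepsilon$.}
\medskip

Here $\beta$ is an auxiliary parameter, and the response is that of the ground state. We count arithmetic operations, with $O(m^3)$ for an $m\times m$ singular value decomposition. Call a family of chains {\it activated} if, for constants $C,\Delta>0$ and all $\beta$ above a constant,
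\begin{equation}
\ln Z(\beta)\le CNe^{-\beta\Delta}.
\label{act}
\end{equation}
Letting $\beta\to\infty$ shows that such chains have a unique ground state and a gap of at least $\Delta$. Taking $\beta=\Delta^{-1}\ln N+O(1)$ gives $\Xi=O(N^{J/\Delta})$. For activated chains the cost of each polarizability is thus polynomial in $N$, $1/\eta$ and $1/\varepsilon$.

We first show that the exact correction vectors are compressible. Cut the chain at bond $c$ and regard a vector $u$ as a matrix $\hat u$ with a left and a right index. Let $\|u\|_{(c)}$ be the sum of its singular values (the Schmidt coefficients), and let $\|u\|_*=\max_c\|u\|_{(c)}\ge\|u\|$. We claim that, for every $u$ and $s\ge0$,
\begin{align}
\|e^{-sK}u\|_*&\le e^{2sJ}\,\|u\|_*, \label{la}\\
\|e^{-\beta K}u\|_*&\le e^{2\beta J}\,W\,\|u\|,\qquad W=Z(4\beta)^{1/4}. \label{lb}
\end{align}
The right side of Eq.~(\ref{lb}) contains only the ordinary norm, however entangled $u$ may be.

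To prove these bounds, write $H=H_L+H_R+h_c$ and expand in $h_c$:
\begin{equation}
e^{-\beta H}=\sum_{p\ge0}(-1)^p\sum_{a_1,\dots,a_p}\int X\otimes Y,\qquad
X=e^{-s_0H_L}A_{a_1}e^{-s_1H_L}\cdots A_{a_p}e^{-s_pH_L}.
\label{dyson}
\end{equation}
The operator $Y$ is built in the same way from $H_R$ and the $B_a$. The integral runs over $s_i\ge0$ with $\sum_i s_i=\beta$ and has volume $\beta^p/p!$. The matrix of $(X\otimes Y)u$ is $X\hat uY^T$. Its trace norm is at most $\|X\|\|Y\|\|u\|_{(c)}$. Since $H_L+H_R\ge H-J\ge E_0-J$, we have
\[
\|X\|\|Y\|\le e^{-\beta(E_0-J)}\prod_i\|A_{a_i}\|\|B_{a_i}\|.
\]
By Eq.~(\ref{bond}), the sums and integrals in Eq.~(\ref{dyson}) turn the last product into at most $e^{\beta J}$. This proves Eq.~(\ref{la}), with $s$ in place of $\beta$.

By H\"older's inequality for Schatten norms, the same trace norm is also at most $\|X\|_4\|u\|\|Y\|_4$. A second use of that inequality gives
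\[
\|X\|_4\le\prod_{i=1}^p\|A_{a_i}\|\prod_{i=0}^p\|e^{-s_iH_L}\|_{4\beta/s_i}
=\left({\rm Tr}\,e^{-4\beta H_L}\right)^{1/4}\prod_{i=1}^p\|A_{a_i}\|,
\]
and likewise for $Y$. The min-max principle gives ${\rm Tr}\,e^{-4\beta(H_L+H_R)}\le e^{4\beta J}\,{\rm Tr}\,e^{-4\beta H}$. Summing Eq.~(\ref{dyson}) as before proves Eq.~(\ref{lb}).

Equation (\ref{cv}) implies the exact identity
\begin{equation}
\phi_k=\int_0^\beta e^{-s(K-z_k)}\mu_k\phi_{k-1}\,ds+e^{-\beta(K-z_k)}\phi_k .
\label{split}
\end{equation}
The first term has no resonant denominator and is controlled by Eq.~(\ref{la}). All the resonances lie in the second term, to which Eq.~(\ref{lb}) applies. Each term of $\mu_k$ acts on one side of any cut, so $\|\mu_ku\|_*\le\Lambda\|u\|_*$. With $Q=e^{\beta(w+2J)}$ we obtain
\begin{equation}
\|\phi_k\|_*\le Q\left(\beta\Lambda\|\phi_{k-1}\|_*+W\|\phi_k\|\right).
\label{rec}
\end{equation}
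The linewidth does not appear in the coefficients of this inequality. We have $\|\phi_k\|\le(\Lambda/\eta)^k$, and Eq.~(\ref{lb}) with $u=|G\rangle$ gives $\|\phi_0\|_*\le QW$. By induction,
\begin{equation}
\|\phi_k\|_*\le Q^{k+1}W\Lambda^k(\beta+1/\eta)^k .
\label{M}
\end{equation}
Since $Q\le\Xi^{2+w/J}$, $W\le\Xi^{1/4}$ and $\beta J\le\ln\Xi$, these norms have a known common bound $M\ge1$ that is polynomial in $\Lambda$, $\Xi$ and $1/\eta$. In particular, keeping $m$ density matrix eigenvectors at any cut discards a weight of at most $M^2/m$.

Thermodynamic bounds on the entanglement of low-energy states have a considerable history \cite{thermo}. Shiu and Huang \cite{shiu} obtained the counterpart of Eq.~(\ref{lb}) for the purified Gibbs state, and Eq.~(\ref{la}) is an imaginary-time version of a bound in Ref.~\cite{sie}. The step that reaches resonant correction vectors is Eq.~(\ref{split}). A bound on their mean energy would not suffice, since a state of bounded mean excitation energy can carry a weight of order $1/N$ on a maximally entangled vector.

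Compressibility does not by itself show that a DMRG sweep finds the vector, and the usual truncation can amplify earlier errors. We use instead the soft thresholding iteration of Bachmayr and Schneider \cite{bs}, and recall the short proofs of the properties we need. Let $S_c$ replace each Schmidt coefficient $\sigma$ at cut $c$ by $\max(\sigma-\theta,0)$, and let $S=S_{N-1}\cdots S_1$. Then, for all $u$ and $\phi$,
\begin{equation}
\|Su-\phi\|\le\|u-\phi\|+N\sqrt{\theta\|\phi\|_*},\qquad
m(Su)\le\|u\|^2/\theta^2,
\label{soft}
\end{equation}
where $m(\cdot)$ is the largest Schmidt rank, that is, the bond dimension as a matrix product state.

Indeed, $S_cu$ is the minimizer of $\frac12\|v-u\|^2+\theta\|v\|_{(c)}$ over $v$ \cite{ccs}. Thus $S_c$ is the proximal map of a convex function and does not increase distances. Also $\|S_c\phi-\phi\|^2=\sum\min(\sigma,\theta)^2\le\theta\|\phi\|_*$. The triangle inequality, used once per cut, gives the first bound. At most $\|u\|^2/\theta^2$ coefficients survive at each cut. Finally, $S_cu$ is obtained from $u$ by an operator acting on the left block alone, and equally by one acting on the right block alone, so no other rank can grow. This gives the second bound. The map $S$ also commutes with products of one-site unitaries, and so respects the spin parity and electron-hole symmetries used in Ref.~\cite{pati}.

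Suppose for now that we have a normalized matrix product state $v_0$ within $e_0$ of $|G\rangle$. Its energy $\tilde E$ satisfies $\nu\equiv\tilde E-E_0\le4NJe_0^2$. Given $v_{k-1}$ within $e_{k-1}$ of $\phi_{k-1}$, put $D=H-\tilde E-z_k$ and $L=4NJ+w$. Starting from $u=0$, perform $p$ steps of
\begin{equation}
u\leftarrow S\!\left[u-L^{-2}D^\dagger(Du-\mu_kv_{k-1})\right],
\label{iter}
\end{equation}
and call the result $v_k$. The vector in brackets differs from $\phi_k$ by
\[
(1-D^\dagger D/L^2)(u-\phi_k)-L^{-2}D^\dagger\left[\mu_k(\phi_{k-1}-v_{k-1})-\nu\phi_k\right].
\]
The singular values of $D$ lie in $[\eta,L]$, so $\|1-D^\dagger D/L^2\|\le1-q$ with $q=\eta^2/L^2$. Applying Eq.~(\ref{soft}) at each step and summing the geometric series gives
\begin{equation}
\|v_k-\phi_k\|\le e_k\equiv Me^{-qp}+\frac{\nu M+\Lambda e_{k-1}}{qL}+\frac{N\sqrt{\theta M}}{q}.
\label{err}
\end{equation}
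Only the entanglement of the exact vector $\phi_k$ has entered.

Set $R=1+\Lambda/(qL)$ and $\xi=\varepsilon/[\Lambda(R^n+M)]$. Choose
\[
p=\lceil q^{-1}\ln(3M/\xi)\rceil,\qquad \theta=(q\xi/3N)^2/M,
\]
and take $e_0\le\xi$ small enough that $\nu\le qL\xi/(3M)$. Equation (\ref{err}) becomes $e_k\le(R-1)e_{k-1}+\xi$, whence $e_k\le R^k\xi\le1$ and
\[
|\langle v_0|\mu_0|v_n\rangle-F|\le\Lambda e_n+\Lambda Me_0\le\varepsilon .
\]
The same recursion keeps every bracketed vector in Eq.~(\ref{iter}) within $M+1$ of $\phi_k$. By Eq.~(\ref{soft}), every iterate therefore has bond dimension at most $9M^2/\theta^2$. A step consists of applying matrix product operators of constant bond dimension, adding the results, and making one sweep of singular value decompositions. Both the cost of a step and the number of steps are polynomial.

It remains to supply $v_0$. If $\Delta$ is independent of $N$, the randomized algorithm of Ref.~\cite{lvv} does so, with high probability, in time polynomial in $N$ and $1/e_0$. This already covers all activated chains. In general we use Theorem 4 of Ref.~\cite{kgp}: for a finite-range chain of bounded local strength, a matrix product operator $\tilde\rho$ within trace distance $\epsilon_0$ of $\rho=e^{-\beta K}/Z(\beta)$ can be constructed in time $e^{O(\beta J)}{\rm poly}(N,1/\epsilon_0)$.

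To extract the ground state from $\tilde\rho$, regard operators, with the Hilbert-Schmidt norm, as vectors of a doubled chain with Hamiltonian $H_2X=HX+XH$. This chain has strength $2J$, ground state $\Gamma=|G\rangle\langle G|$, the same gap, and partition function $Z^2$. If the $\mu_k$ act by left multiplication, its correction vectors are $|\phi_k\rangle\langle G|$ and its amplitude is again $F$. So it is enough to find $\Gamma$ and run Eq.~(\ref{iter}) on the doubled chain. Put $K_2=H_2-2E_0$, $L_2=8NJ$, $P=1-K_2/L_2$, and
\[
x_p=P^p\rho=e^{-\beta K_2/4}\,P^pe^{-\beta K/2}/Z(\beta).
\]
Then $\|x_p\|\le1$ and $\|x_p-\Gamma/Z(\beta)\|\le e^{-p\Delta/L_2}$. Equation (\ref{lb}), applied to the doubled chain at $\beta/4$, gives $\|x_p\|_*\le e^{\beta J}$.

Let $P_E$ be $P$ with a trial energy $E$ in place of $E_0$, and iterate $u_{p+1}=S(P_Eu_p)$ from $u_0=\tilde\rho$. If $2|E-E_0|/L_2\le\nu'$, Eq.~(\ref{soft}) gives
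\[
\|u_{p+1}-x_{p+1}\|\le(1+\nu')\|u_p-x_p\|+\nu'+N\sqrt{\theta\Xi}.
\]
For $p\nu'\le1$ it follows that $\|u_p-x_p\|\le3(\epsilon_0+p\nu'+pN\sqrt{\theta\Xi})$. Given $\zeta<1$, take $p=\lceil(L_2/\Delta)\ln(2\Xi/\zeta)\rceil$, and take $\epsilon_0,\nu',\theta$ so that this bound is at most $\zeta/(2\Xi)$. The normalized $u_p$ is then within $2\zeta$ of $\Gamma$ and has excitation energy at most $4\zeta^2L_2$.

As $E_0$ is unknown, we try every $E$ on a grid of spacing $\nu'L_2/2$ in $[-2NJ,2NJ]$. We abandon any run in which the norm vanishes or exceeds 2. This never happens in the run just described, and it keeps all ranks polynomial. The normalized output of lowest energy has weight at most $4\zeta^2L_2/\Delta$ outside $\Gamma$. An inverse polynomial $\zeta$ thus gives the required $e_0$, up to an irrelevant phase. This completes the proof of the theorem.

We now apply the theorem to the Hubbard and $U$-$V$ chains of Ref.~\cite{pati}, written in electron-hole symmetric form with $N$ even and $t>0$:
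\begin{equation}
H=\sum_{i=1}^{N-1}[1-\delta(-1)^i]\Big[-t\sum_\sigma(a^\dagger_{i\sigma}a_{i+1,\sigma}+{\rm h.c.})+V(n_i-1)(n_{i+1}-1)\Big]+\frac U2\sum_{i=1}^N(n_i-1)^2 .
\label{hub}
\end{equation}
A nondegenerate ground state in Fock space is half filled by symmetry. The dipole operator conserves charge, so $F$ is the amplitude of the neutral molecule. We prove that {\it these chains are activated, and their polarizabilities of every fixed order are therefore computable in time ${\rm poly}(N,1/\eta,1/\varepsilon)$, in two regimes: (a) for every $0<\delta\le1$, when $|U|+|V|$ is below a positive threshold that depends on $\delta$ and $t$ but not on $N$; (b) for all $U,V\ge0$, when}
\begin{equation}
0\le1-\delta\le\frac{t^2}{132\,(2t+V)(U+2V+4t)}.
\label{range}
\end{equation}
Regime (b) includes both sides of the line $U=2V$.

For (a) we use Theorems 2 and 3 of De Roeck and Salmhofer \cite{drs}. Let $h$ be the hopping matrix and $H_I$ the interaction. Let ${\cal C}(\tau)=-e^{-\tau h}/(1+e^{-\beta h})$ for $0<\tau<\beta$, continued antiperiodically, and let $|\tau|_\beta$ be the distance from $\tau$ to $\beta\mathbb Z$. Suppose that
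\[
\sum_{x'}\int_{-\beta}^{\beta}|{\cal C}(\tau)_{xx'}|\,e^{\kappa|\tau|_\beta}\,d\tau\le a
\]
for all $x$, $\beta$ and $N$, and that $a\|H_I\|_{\rm loc}\le\frac12$. Their theorems state that the ground state is then nondegenerate and that truncated thermal correlations obey
\begin{equation}
|\langle e^{\tau H}Ae^{-\tau H};B\rangle_\beta|\le4a\,\|A\|_{\rm tot}\|B\|_{\rm loc}\,e^{-\kappa|\tau|_\beta}.
\label{drs}
\end{equation}
The two norms are weighted sums of the absolute values of the normal-ordered coefficients, taken over the whole chain and per site respectively. For Eq.~(\ref{hub}), with constants dropped, $\|H_I\|_{\rm loc}=O(|U|+|V|)$, $\|H\|_{\rm loc}=O(1)$ and $\|H\|_{\rm tot}=O(N)$.

The strong bonds of $h$ have eigenvalues $\pm t(1+\delta)$, and the weak bonds have norm at most $t(1-\delta)$. The spectrum of $h$ therefore lies in $\pm[2\delta t,2t]$. On contours at distance $\delta t$ from these two intervals, $|e^{-\tau E}/(1+e^{-\beta E})|\le2e^{-\delta t|\tau|_\beta}$. On the same contours, $(E-h)^{-1}_{xx'}$ decays exponentially in $|x-x'|$, uniformly in $N$, by the Combes-Thomas estimate \cite{ct}. Cauchy's formula gives a finite $a$ for $\kappa=\delta t/2$. Now take $A=B=H$ and $\tau=\beta/2$ in Eq.~(\ref{drs}). Its left side is the energy variance, so
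\[
\partial_\beta^2\ln Z\le C'Ne^{-\beta\delta t/4}.
\]
Both $\ln Z$ and its derivative vanish as $\beta\to\infty$. Two integrations give Eq.~(\ref{act}) with $\Delta=\delta t/4$.

For (b), treat each strongly bonded pair as one site with 16 states. Put $t'=t(1+\delta)$, $V'=V(1+\delta)$ and $U'=U-V'$. The levels of a pair are $U'/2\pm(U'^2/4+4t'^2)^{1/2}$, $0$, $U'$, $U/2\pm t'$ and $U+V'$. The lowest is a nondegenerate singlet, and the others lie above it by at least
\[
\frac{4t'^2}{|U'|+4t'}\ge g\equiv\frac{4t^2}{U+2V+4t}.
\]
Up to a constant, $H=H_0+\sum_\ell v_\ell$, where $H_0$ describes isolated pairs and has ground energy zero, and $v_\ell$ is the weak bond $\ell$. Label the product eigenstates of $H_0$ by $x$, with ground state $|0\rangle$. Write $j\in x$ if pair $j$ is excited, and $n_x$ for the number of excited pairs. The energies satisfy $\epsilon_x\ge gn_x$. In this argument $|\cdot|$ denotes the $\ell^1$ norm in that basis, or the induced operator norm. Since $v_\ell$ acts on a space of dimension 256, Eq.~(\ref{range}) gives $|v_\ell|\le16(1-\delta)(2t+V)\le\lambda\equiv g/33$.

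We use the exponential ansatz of Kirkwood and Thomas and of Yarotsky \cite{kt}. The operators $b_x=\prod_{j\in x}|x_j\rangle\langle0_j|$ commute with one another and satisfy $|b_x|=1$ and $[H_0,b_x]=\epsilon_xb_x$. Let $\Theta=\sum_{x\ne0}c_xb_x$, with
\begin{equation}
\sum_{x\ni j}\epsilon_x|c_x|\le g/4\qquad\text{for every }j.
\label{ball}
\end{equation}
Let $\Theta_\ell$ consist of the terms of $\Theta$ that touch bond $\ell$. Their coefficients have absolute sum at most $\frac12$. Hence
\[
\tilde H\equiv e^{-\Theta}He^{\Theta}=H_0+\sum_x\epsilon_xc_xb_x+\sum_\ell\tilde v_\ell,\qquad
\tilde v_\ell=e^{-\Theta_\ell}v_\ell e^{\Theta_\ell},\qquad|\tilde v_\ell|\le e\lambda .
\]
The vector $|0\rangle$ is an eigenvector of $\tilde H$ if $c_x=-\epsilon_x^{-1}\sum_\ell\langle x|\tilde v_\ell|0\rangle$ for all $x\ne0$.

The right side of this equation maps the set (\ref{ball}) into itself. The two bonds at $j$ contribute at most $2e\lambda$ to the sum in Eq.~(\ref{ball}). Any other bond $\ell$ can excite $j$ only through a factor $b_y$ with $y\ni j$ and $y$ touching $\ell$. If $s_\ell$ is the sum of these $|c_y|$, expanding the exponentials bounds its contribution by $\lambda(e-e^{1-2s_\ell})\le2e\lambda s_\ell$. Since $\sum_\ell s_\ell\le\sum_{y\ni j}2n_y|c_y|\le\frac12$, the total is at most $3e\lambda<g/4$. Brouwer's theorem gives a solution. If $E'$ is its eigenvalue, then
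\[
(\tilde H-E')|x\rangle=[\tilde H,b_x]|0\rangle=\epsilon_x|x\rangle+\sum_\ell[\tilde v_\ell,b_x]|0\rangle .
\]
Only the bonds touching $x$, at most $2n_x$ in number, contribute. The last sum therefore has norm at most $4e\lambda n_x\le\epsilon_x/3$.

To count levels, let $\tilde H-E'$ act as a one-body operator on the $k$th exterior power of the Hilbert space. The eigenvalues of this operator are the sums of $k$ eigenvalues of $H-E'$. It maps $x_1\wedge\dots\wedge x_k$ to $\sum_i\epsilon_{x_i}$ times itself, plus a vector of norm at most $\frac13\sum_i\epsilon_{x_i}$. Gershgorin's theorem, applied to columns, gives
\begin{equation}
\sum_{i\le k}\mathcal E_i\ge\frac23\sum_{i\le k}\epsilon_i\qquad\text{for every }k,
\label{maj}
\end{equation}
where $\mathcal E_i$ and $\epsilon_i$ are the eigenvalues of $H-E'$ and $H_0$ in increasing order. The case $k=1$ shows that $E'=E_0$. By convexity,
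\[
e^{-\beta\mathcal E_i}-e^{-2\beta\epsilon_i/3}\le\beta e^{-\beta\mathcal E_i}\left(\tfrac23\epsilon_i-\mathcal E_i\right).
\]
The weights $e^{-\beta\mathcal E_i}$ decrease with $i$, so summation by parts and Eq.~(\ref{maj}) show that the right sides have a nonpositive sum. Thus $Z(\beta)\le(1+15e^{-2\beta g/3})^{N/2}$, which gives Eq.~(\ref{act}) with $\Delta=2g/3$.

Outside these regimes, $\Xi$ can be read off from bulk thermodynamics. Let $f(\beta)$ and $f_\infty$ be the free energy and the ground energy per site of the infinite chain. A chain of $kN$ sites differs from $k$ separate chains of $N$ sites by $k-1$ bonds. Letting $k\to\infty$ gives $\ln{\rm Tr}\,e^{-\beta H}\le-N\beta f+\beta J$ and $E_0\le Nf_\infty+J$, so that
\begin{equation}
\ln Z(\beta)\le N\beta[f_\infty-f(\beta)]+2\beta J .
\end{equation}
If $f_\infty-f$ decays exponentially in $\beta$, as expected for a gapped dimerized chain, then $\Xi$ is polynomial in $N$. For the uniform Hubbard chain the Bethe ansatz predicts $f_\infty-f=O(\beta^{-2})$ \cite{taka}. Granted this law and an inverse polynomial gap, the choice $\beta\propto\sqrt N$ gives a cost $e^{O(\sqrt N)}{\rm poly}(1/\eta,1/\varepsilon)$. We have not proved these hypotheses for the uniform chain, or for the values $\delta=0.09$, $U/t\ge2$ of Ref.~\cite{pati}. For those parameters our conclusions are conditional.

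Finally, we show that the dependence on $\Xi$ cannot be removed by assuming a gap. {\it For nearest-neighbour chains with fixed $J$ and site dimension, a unique product ground state and unit gap, computing $F(1+i\eta)$ to unit error for inverse polynomial $\eta$ is BQP-hard.} A polynomial classical algorithm for this problem would thus simulate any quantum computer. Hardness of dynamic correlations is known in other settings \cite{baez}. We use a Feynman-Kitaev clock with a moving register \cite{agik}, and place the whole computation inside an excitation of constant energy.

Take a circuit on $k$ qubits, with $k$ even and all inputs $|0\rangle$. Write it as $l$ layers, each a sequence of gates on the pairs $(1,2),\dots,(k-1,k)$. Let $p_1$ be the probability that the last qubit ends in $|1\rangle$. Each of $N=k(l+1)$ sites carries a qubit and one of the labels $\circ,\times,\bullet,\triangleleft,\triangleright_0,\triangleright_1,\triangleright_2$, or an eighth, unused label. Set $a(0)=2$, $a(r)=1$ if $r$ is a positive multiple of $k$, and $a(r)=0$ otherwise. The allowed moves are
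\[
\begin{array}{ll}
\triangleright_2\,\circ\ \to\ \bullet\,\triangleright_2 & \text{on sites }(i,i+1),\ i<k;\\
\triangleright_a\,\bullet\ \to\ \bullet\,\triangleright_a & \text{on any bond, for }a=0,1;\\
\triangleright_{a(r)}\circ\circ\ \to\ \bullet\triangleleft\circ\quad & \text{on sites }(r+k,r+k+1,r+k+2),\ 0\le r<kl;\\
\bullet\,\triangleleft\ \to\ \triangleleft\,\bullet & \text{on any bond, swapping the two qubits;}\\
\times\triangleleft\bullet\ \to\ \times\times\triangleright_{a(r)}\quad & \text{on sites }(r-1,r,r+1),\ 1\le r\le kl.
\end{array}
\]
Labels that would fall on site $0$ or $N+1$ are omitted. For $a=1$, the second move on the bond $(jk+i,jk+i+1)$, with $1\le i<k$ and $1\le j\le l$, also applies gate $i$ of layer $j$.

Let $\psi_1$ have labels $\triangleright_2\circ\cdots\circ$ and all qubits $|0\rangle$. In pass $r$ the arrow crosses the register, which occupies sites $r+1,\dots,r+k$. On its return it shifts the register one site to the right. Layer $j$ is applied in pass $jk$, and the sequence stops with $\triangleright_1$ and the output qubit on site $N$. In each configuration, the position of the arrow and its neighbouring labels allow at most one move and at most one inverse move. We obtain orthonormal states $\psi_1,\dots,\psi_T$ with $T=O(k^2l)$.

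Each move is a partial isometry $O$ with $O^2=0$. Let $\Pi_i$ project site $i$ onto the complement of $|\circ,0\rangle$, and define
\begin{equation}
H=\Big[\Pi_1+\sum_{i<N}(1-\Pi_i)\Pi_{i+1}\Big]+\sum_O\left(O^\dagger O+OO^\dagger-O-O^\dagger\right)+|\triangleright_1,1\rangle\langle\triangleright_1,1|_N .
\label{hard}
\end{equation}
Grouping sites in pairs makes this a nearest-neighbour chain. All terms are positive semidefinite and annihilate $|G\rangle=|\circ,0\rangle^{\otimes N}$. The bracket counts maximal intervals of sites not in $|\circ,0\rangle$, so $H\ge1$ on the complement of $|G\rangle$. The $2^N$ states with every label $\bullet$ have energy 1. The gap is therefore exactly 1, while $\Xi$ is exponentially large.

Take $\mu_0=\mu_1=|\triangleright_2,0\rangle\langle\circ,0|_1+{\rm h.c.}$, so that $\mu_1|G\rangle=\psi_1$. Split $\psi_T$ according to the value of the output qubit, and run each part backwards through the moves. This affects only the register, so the bracket in Eq.~(\ref{hard}) equals 1 on all the resulting states. They span two orthogonal invariant subspaces, in which $\psi_1$ has weights $1-p_1$ and $p_1$.

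On the first subspace, $H-1$ is the Laplacian of a path of $T$ points. It has a uniform zero mode, and its next eigenvalue is $4\sin^2(\pi/2T)\ge T^{-2}$. On the second there is an additional unit potential at the last point, and the lowest eigenvalue is $4\sin^2[\pi/(4T+2)]\ge T^{-2}$. For $\eta=T^{-3}$ it follows that
\[
0\le{\rm Im}\,F(1+i\eta)-(1-p_1)T^2\le\eta T^4=T .
\]
Knowing $F$ to unit error determines $p_1$ to within $2/T$, which proves the claim.

In summary, correction vectors of any fixed order are compressible at resonance whenever the low-temperature partition function is small, and an iteration with soft truncation provably finds them. This gives $\alpha$ and $\gamma$ in time polynomial in the length and the inverse linewidth for all activated chains, including dimerized Hubbard and $U$-$V$ chains in regimes (a) and (b). No such guarantee holds for all gapped chains unless quantum computers can be simulated efficiently. The polynomials have high degree, which grows with $n$, $w/\Delta$ and $J/\Delta$. We report no numerical tests and make no claim about speed in practice relative to dynamical DMRG.

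\end{document}
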